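\documentclass[11pt,a4paper]{amsart}
\usepackage{mathptmx}
\DeclareMathOperator{\led}{led}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\pp}{pp}
\newcommand{\mbf}{\mathbf}
\newcommand{\mc}{\mathcal}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{prob*}{Problem}

\begin{document}
\title{The Reversal Ratio of a Hereditary Class of Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reversal ratio $RR(\mbf{P})$ of a poset $\mbf{P}$ is the largest proportion of its incomparable pairs that two linear extensions place in opposite orders. Brightwell and Keller showed that it can be arbitrarily small, and asked for lower bounds in terms of other parameters. We determine its infimum over every hereditary class of posets, up to an absolute constant factor: it is the best constant in the bipartite analogue of Dilworth's theorem for that class. In particular, the infimum is positive exactly when the comparability graphs have the strong Erd\H{o}s--Hajnal property. We show that both quantities have order $1/\log r$ for posets whose cover graphs have no $K_r$ minor. We also prove that the infimum of the reversal ratio over posets of width three is $2/3$, disproving the conjecture of Brightwell and Keller that it is $3/4$.
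\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\mbf{P}=(X,P)$ be a finite poset with at least one incomparable pair. Two linear extensions $L_1$ and $L_2$ of $\mbf{P}$ \emph{reverse} a pair of elements if they order it differently, and $\dist(L_1,L_2)$ is the number of unordered pairs they reverse. The largest such distance is the \emph{linear extension diameter} $\led(\mbf{P})$ of Felsner and Reuter~\cite{felsner-reuter}. Writing $\inc(\mbf{P})$ for the number of unordered incomparable pairs, Brightwell and Keller~\cite{brightwell-keller} defined the \emph{reversal ratio}
\[
RR(\mbf{P})=\led(\mbf{P})/\inc(\mbf{P}).
\]
It equals $1$ for posets of dimension two, and in general it measures how much of the incomparability in $\mbf{P}$ can survive in a two-dimensional extension.

The basic question is what makes this ratio small. Computing $\led(\mbf{P})$ is NP-hard~\cite{brightwell-massow}, but some classes are well understood. It is shown in~\cite{brightwell-keller} that $RR(\mbf{P})\ge 2/d$ in dimension $d$, and noted there that the work of Felsner and Massow~\cite{felsner-massow} gives $RR(\mbf{P})\ge 1/2$ for downset lattices of two-dimensional posets. In the other direction, Brightwell and Keller stacked expanders to obtain $n$-element posets with $RR(\mbf{P})\le 27/\log n$. They asked for slowly decaying lower bounds in terms of natural parameters of the poset. They also showed that the infimum for width three lies between $2/3$ and $5/6$, and conjectured that it is $3/4$.

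As they pointed out, Fox~\cite{fox} had used a similar construction for a different problem. For disjoint sets $A,B\subseteq X$, write $A<B$ if every element of $A$ is below every element of $B$, and $A\,\|\,B$ if no element of $A$ is comparable to an element of $B$. If one of these holds and $|A|=|B|=s$, we call $(A,B)$ a \emph{pure pair of size $s$}. Let $\pp(\mbf{P})$ be the largest size of a pure pair. Fox's bipartite analogue of Dilworth's theorem states that the minimum of $\pp(\mbf{P})$ over $n$-element posets has order $n/\log n$; see~\cite{fox-pach-toth,fox-pham} for extensions. We set
\[
\beta(\mbf{P})=\min\bigl\{\pp(\mbf{Q})/|\mbf{Q}| : \mbf{Q}\text{ is a subposet of }\mbf{P},\ |\mbf{Q}|\ge 2\bigr\}.
\]

In this paper, we show that the two problems are equivalent. Call a class $\mc{C}$ of posets \emph{hereditary} if it is closed under taking subposets, and let $RR(\mc{C})$ and $\beta(\mc{C})$ be the infima of $RR$ and $\beta$ over its members that are not chains. In Section~\ref{sec:small}, we prove that
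\[
\frac{\beta(\mc{C})}{2688}\le RR(\mc{C})\le 128\,\beta(\mc{C})
\]
for every hereditary class $\mc{C}$ containing such a member. Thus, up to a constant factor, $\beta$ is the best lower bound for the reversal ratio that does not decrease on passing to subposets.

In Section~\ref{sec:minor}, we prove that $\beta(\mbf{P})$, and hence $RR(\mbf{P})$, is at least $c/\log r$ whenever the cover graph of $\mbf{P}$ has no $K_r$ minor. This is best possible apart from the absolute constant $c$, and it replaces the number of elements in Fox's theorem by the order of the largest clique minor. No bound in terms of dimension can give it, since planar posets already have unbounded dimension~\cite{kelly}. Section~\ref{sec:other} treats semi-algebraic orders and classes with a forbidden subposet. In Section~\ref{sec:width}, which can be read on its own, we disprove the conjecture on width three by showing that the infimum is exactly $2/3$.

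We follow the terminology of Trotter~\cite{trotter}, and all subposets are induced. We write $D[S]$ and $U[S]$ for the downset and upset generated by $S$. We will often use the fact that $(Y\setminus Z)\,\|\,(Z\setminus Y)$ for any two downsets $Y$ and $Z$.

\section{Posets with small reversal ratio}\label{sec:small}

In this section, we compare both $\led(\mbf{P})$ and $\inc(\mbf{P})$ with a third quantity, which measures how far the downsets of $\mbf{P}$ can stray from a single linear extension.

Fix a linear extension $L$ listing the elements as $x_1,\dots,x_n$, and let $I_t=\{x_1,\dots,x_t\}$ for $0\le t\le n$. The \emph{lead} of a $t$-element set $Y$ is
\[
\lambda(Y)=|Y\setminus I_t|=|I_t\setminus Y|.
\]
It is at most $\min(t,n-t)$, and adding or deleting one element changes it by at most $1$. Let $b(t)$ be the largest lead of a $t$-element downset. Note that $b(t)\le\pp(\mbf{P})$.

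If $L'$ is another linear extension, with initial segments $J_t$, then the total displacement of the elements between $L$ and $L'$ is $2\sum_t\lambda(J_t)$. By the inequalities of Diaconis and Graham~\cite{diaconis-graham}, the total displacement lies between $\dist(L,L')$ and $2\dist(L,L')$. Hence
\begin{equation}\label{eq:footrule}
\sum_t\lambda(J_t)\le\dist(L,L')\le 2\sum_t\lambda(J_t).
\end{equation}
The downsets attaining $b(t)$ need not be nested, so they need not come from one linear extension. We first show that this costs only a constant factor.

\begin{prop}\label{prop:led}
For every choice of $L$, we have $\sum_t b(t)\le 224\led(\mbf{P})$.
\end{prop}

\begin{proof}
Call the interval $[t-\frac32b(t),\,t+\frac32b(t)]$ the \emph{window} of $t$. Go through the indices with $b(t)>0$ in non-increasing order of $b(t)$, selecting an index whenever its window is disjoint from those already selected. Let $T$ be the set of selected indices. For each $t'$ with $b(t')>0$, there is some $t\in T$ with $b(t')\le b(t)$ and $|t-t'|\le 3b(t)$. Therefore
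\begin{equation}\label{eq:cover}
\sum_t b(t)\le\sum_{t\in T}\bigl(6b(t)+1\bigr)b(t)\le 7\sum_{t\in T}b(t)^2.
\end{equation}

For $t\in T$, write $b=b(t)$, fix a $t$-element downset $Y_t$ with lead $b$, and set $a=|I_{t-b}\setminus Y_t|$. We call $t$ \emph{forward} if $a\le b/2$, and \emph{backward} otherwise. For each of the two kinds, we construct a nested family of downsets which contains, for every $t$ of that kind, a downset with lead at least $b/4$ and size in $[t-\frac54b,\,t+\frac34b]$.

We treat the forward indices in increasing order. When we reach $t$, the downsets already chosen have their sizes in earlier windows, so they all lie in some downset $J$ of size $t-b$. If $\lambda(J)\ge b/4$, we choose $J$. Otherwise, consider $Z=Y_t\cup I_{t-b}$. It has size $t+a\le t+b/2$ and lead at least $b-a\ge b/2$. Since
\[
|J\setminus Z|\le|J\setminus I_{t-b}|=\lambda(J)<b/4,
\]
the downset $J\cup Z$ has size between $t$ and $t+\frac34b$, and lead more than $b/4$. We choose $J\cup Z$.

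We treat the backward indices in decreasing order. When we reach $t$, the downsets already chosen all contain some downset $J$ of size $t$. If $\lambda(J)\ge b/4$, we choose $J$. Otherwise, consider $Z=Y_t\cap I_t$. It has size $t-b$ and lead $a>b/2$. Since $|Z\setminus J|\le|I_t\setminus J|<b/4$, the downset $J\cap Z$ has size between $t-\frac54b$ and $t$, and lead more than $b/4$. We choose $J\cap Z$.

One of the two kinds accounts for at least half of $\sum_{t\in T}b(t)^2$. Let $L'$ be a linear extension whose initial segments $J_s$ include the family built for that kind. If $J_s$ is the downset chosen for $t$, then $\lambda(J_{s+i})\ge b/4-|i|$ for $|i|\le b/4$. These indices $s+i$ lie in the window of $t$, and the corresponding leads add up to at least $b^2/16$. The windows are disjoint, so \eqref{eq:footrule} gives
\[
\dist(L,L')\ge\frac1{32}\sum_{t\in T}b(t)^2.
\]
The result now follows from \eqref{eq:cover}.
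\end{proof}

Next we show that two large incomparable sets force a large lead at the position of one of their own elements.

\begin{lem}\label{lem:locate}
If $A\,\|\,B$ and $|A|=|B|=m\ge1$, then $b(s)\ge m/2$ for some $s$ with $x_s\in A\cup B$.
\end{lem}

\begin{proof}
Let $k=\lceil m/2\rceil$, and take the least $s$ such that $I_s$ contains $k$ elements of one of the two sets, say $A$. Then $x_s\in A$, and $|B\setminus I_s|\ge k$. The downset
\[
Y=\bigl(I_s\setminus U[A\cap I_s]\bigr)\cup D[B\setminus I_s]
\]
avoids $A\cap I_s$ and contains $B\setminus I_s$. So $|I_s\setminus Y|\ge k$ and $|Y\setminus I_s|\ge k$. While $|Y|>s$, delete the element of $Y$ that is last in $L$; this leaves $I_s\setminus Y$ unchanged. While $|Y|<s$, add the first element of $L$ not in $Y$; this leaves $Y\setminus I_s$ unchanged. In either case, we reach an $s$-element downset with lead at least $k$.
\end{proof}

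To count incomparable pairs, we make a particular choice of $L$. Let $u(x)=n-|U[x]|$. Since $x<y$ implies $u(x)<u(y)$, listing the elements in non-decreasing order of $u$ gives a linear extension.

\begin{prop}\label{prop:inc}
For this choice of $L$, we have $\beta(\mbf{P})\inc(\mbf{P})\le 12\sum_t b(t)$.
\end{prop}

\begin{proof}
Write $\beta=\beta(\mbf{P})$. For $1\le t\le n$, let
\[
Q_t=\{x_s : s\le t\le u(x_s)\},\qquad q(t)=|Q_t|.
\]
The element $x_s$ is incomparable to exactly $u(x_s)-s+1$ later elements, and it lies in the same number of sets $Q_t$. Thus $\inc(\mbf{P})=\sum_t q(t)$. By the choice of $L$, the set $Q_t$ consists of the $x_s$ with $t-q(t)<s\le t$.

If $x\in Q_t$, then the downset $X\setminus U[x]$ has at least $t$ elements, so it contains a downset of size exactly $t$. It follows that
\begin{equation}\label{eq:sparse}
|U[x]\cap I_t|\le b(t)\qquad\text{for every }x\in Q_t.
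\end{equation}
In particular, $b(t)\ge1$ whenever $q(t)\ge1$.

For each integer $j\ge1$, define
\[
E_j=\{t : b(t)\ge j\},\qquad F_j=\{t : q(t)\ge 4j/\beta\}.
\]
We claim that every $t\in F_j$ is the right end of an interval of integers at least half of which lies in $E_j$. If $t\in E_j$, take the interval $\{t\}$. Otherwise, consider the subposet $R=\{x_s\in Q_t : s\notin E_j\}$. A pure pair $A<B$ in $R$ has size less than $j$ by \eqref{eq:sparse}. A pure pair $A\,\|\,B$ in $R$ has size less than $2j$ by Lemma~\ref{lem:locate}. The definition of $\beta$ now gives
\[
|R|<2j/\beta\le q(t)/2,
\]
which also holds if $|R|\le1$. So the interval $(t-q(t),t]$ has the required property.

Take the interval belonging to the largest element of $F_j$, then the interval belonging to the largest element of $F_j$ not yet covered, and so on. These intervals are disjoint and cover $F_j$, so $|F_j|\le2|E_j|$. Summing over $j$ yields
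\[
\sum_t\lfloor\beta q(t)/4\rfloor\le2\sum_t b(t).
\]
Finally, $\beta q(t)/4\le\lfloor\beta q(t)/4\rfloor+b(t)$ for every $t$, and hence $\beta\inc(\mbf{P})/4\le3\sum_t b(t)$.
\end{proof}

We can now prove the equivalence.

\begin{thm}\label{thm:main}
Let $\mbf{P}$ be a poset that is not a chain. Then $RR(\mbf{P})\ge\beta(\mbf{P})/2688$, and some subposet $\mbf{Q}$ of $\mbf{P}$, not a chain, satisfies $RR(\mbf{Q})\le128\,\beta(\mbf{P})$. Consequently, every hereditary class $\mc{C}$ that does not consist only of chains satisfies
\[
\beta(\mc{C})/2688\le RR(\mc{C})\le128\,\beta(\mc{C}).
\]
\end{thm}

\begin{proof}
The lower bound follows from Propositions~\ref{prop:led} and~\ref{prop:inc}. For the upper bound, write $\beta=\beta(\mbf{P})$. If $\beta\ge1/8$, take $\mbf{Q}=\mbf{P}$. Otherwise, take a subposet $\mbf{Q}$ with $m\ge2$ elements and $\pp(\mbf{Q})=\beta m$, so that $m>8$. Applying \eqref{eq:footrule} to a pair of linear extensions of $\mbf{Q}$ at maximum distance gives $\led(\mbf{Q})\le2\beta m^2$. It therefore suffices to prove that $\inc(\mbf{Q})\ge m^2/64$.

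Suppose not, and call an element \emph{good} if it is incomparable to fewer than $m/8$ others in $\mbf{Q}$. More than $3m/4$ elements are good. In some linear extension of $\mbf{Q}$, let $A$ and $B$ be the first and last $\lceil m/4\rceil$ good elements. More than $m/4-2$ elements lie between $A$ and $B$. If $x\in A$ and $y\in B$ were incomparable, then each of these elements would be incomparable to $x$ or $y$, and $x$ and $y$ could not both be good. Hence $A<B$, contradicting $\pp(\mbf{Q})<m/8$.
\end{proof}

One cannot avoid passing to a subposet in the upper bound. Placing a very large antichain above $\mbf{P}$ makes the reversal ratio close to $1$ without increasing $\beta$.

\section{Posets with an excluded minor}\label{sec:minor}

We now estimate $\beta$ in terms of the cover graph. Since we need pure pairs inside an arbitrary subposet, we work with a poset $\mbf{P}=(X,P)$ in which some elements are \emph{marked}. The \emph{weight} $w(S)$ of a set is the number of marked elements in it, and $W=w(X)$. Through the end of the proof of Proposition~\ref{prop:weight}, we assume that the cover graph $G$ has no $K_r$ minor, where $r\ge2$, and that $p$ is a positive integer such that
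\begin{enumerate}
\item[(a)] $w(D[x])\le2p$ for every $x\in X$, and
\item[(b)] $\min(w(A),w(B))\le p$ whenever $A\,\|\,B$.
\end{enumerate}
Our aim is to show that $W=O(p\log r)$. The logarithm comes from the following halving argument, which is also the source of the logarithm in Fox's theorem (see~\cite{fox,fox-pham}).

\begin{lem}\label{lem:union}
Let $M\subseteq X$. A union of $N\ge1$ downsets of the subposet $M$, each of weight at most $s$, has weight at most $s+p\lceil\log_2N\rceil$.
\end{lem}

\begin{proof}
For two downsets $Y$ and $Z$ of $M$, property (b) gives $w(Y\cup Z)\le\max(w(Y),w(Z))+p$. Merge the downsets in pairs, and repeat.
\end{proof}

The rest of the argument combines two techniques from the theory of graph minors. One is the repeated chopping of Klein, Plotkin and Rao~\cite{kpr}, which Lee~\cite{lee} extended to intersection graphs of connected subgraphs. The other is the growing of a clique minor around a shrinking component, due to Andreae~\cite{andreae} and to Alon, Seymour and Thomas~\cite{ast}; see also~\cite{aggnt}. On their own, these techniques give bounds polynomial in $r$. Lemma~\ref{lem:union} lets us discard polynomially many chains at logarithmic cost. For shortest-path metrics, a bound of order $\log r$ on padded decompositions was obtained by Conroy and Filtser~\cite{conroy-filtser}; we do not use their result.

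We identify each set $H\subseteq X$ with the subgraph of $G$ that it induces. A path in $G$ is \emph{monotone} if its vertices form an increasing or a decreasing sequence in $\mbf{P}$. Let $d_H(x,y)$ be the least number of monotone paths in $H$ whose concatenation is a walk from $x$ to $y$, with $d_H(x,y)=\infty$ if there is no such walk. Write $B_H(z,\rho)=\{x\in H : d_H(z,x)\le\rho\}$. Enlarging $H$ cannot increase distances. If $H$ is an upset, then any two comparable elements of $H$ are joined by a monotone path in $H$.

Suppose that $d_H(z,v)=t$, where $0<t<\infty$. Follow a monotone path in $H$ from $v$ to a vertex at distance $t-1$ from $z$, stopping at the first such vertex. All earlier vertices on this path are at distance exactly $t$ from $z$. Repeating this step gives a path from $v$ to $z$, which we call a \emph{descent} in $H$. Along a descent, the distance from $z$ never increases and takes every value from $t$ to $0$, and the vertices at any one distance lie on a single monotone path. We also regard $\{z\}$ as a descent.

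Set
\[
\Delta=20r,\qquad R=8r\Delta,\qquad \rho=R+2\le161r^2.
\]

\begin{lem}\label{lem:ball}
Suppose that $W\ge170p\log_2r$, and let $M$ be an upset with $w(M)\ge0.9W$. Then $w(B_M(z,\rho))>W/2$ for some $z\in M$.
\end{lem}

\begin{proof}
Suppose not. For each $z\in M$, the set $M\setminus B_M(z,R+2)$ has weight more than $p$ and is incomparable to $B_M(z,R+1)$. So $w(B_M(z,R+1))\le p$ by (b). The downset of $M$ generated by $B_M(z,R)$ lies in $B_M(z,R+1)$. By Lemma~\ref{lem:union}, it follows that
\begin{equation}\label{eq:balls}
\text{any $2r$ balls $B_M(z,R)$ together have weight less than $W/4$.}
\end{equation}

We partition $M$ into \emph{pieces} in $r$ rounds. The pieces of generation $0$ are the components of $M$. Given a piece $H$ of generation $j<r$, choose a root $z\in H$ and an offset $\sigma\in\{0,\dots,\Delta-1\}$. Divide $H$ into \emph{annuli} according to the value of $\lfloor(d_H(z,v)+\sigma)/\Delta\rfloor$. The components of these annuli are pieces of generation $j+1$.

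Call a marked element $x\in M$ \emph{safe} in a generation if every monotone path in $M$ starting at $x$ stays in the piece containing $x$. All marked elements of $M$ are safe in generation $0$. A safe element $x$ of $H$ remains safe unless $d_H(z,x)+\sigma$ is congruent to $0$ or $-1$ modulo $\Delta$. We choose each offset so that this happens to at most a fraction $2/\Delta$ of the safe elements of the piece. In generation $r$, there are then at least $(1-2r/\Delta)\,w(M)\ge0.81W$ safe elements.

Safe elements in different pieces are incomparable. If each piece of generation $r$ held at most $W/4$ of them, we could split these pieces into two groups, each holding at least $W/4>p$ safe elements, contrary to (b). So some piece $H_r$ of generation $r$ has weight more than $W/4$. Let $H_0\supseteq H_1\supseteq\dots\supseteq H_r$ be the pieces containing it, and let $z_j$ be the root of $H_j$ for $j<r$. By \eqref{eq:balls}, we can choose $a_1,\dots,a_r\in H_r$ at $d_M$-distance more than $R$ from each other and from all the $z_j$.

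For $j=r,r-1,\dots,0$, we construct pairwise disjoint connected subsets
\[
A_1,\dots,A_r,\quad C_j,\dots,C_{r-1}
\]
of $H_j$, with every $A_i$ adjacent to every $C_k$, and elements $a_i'\in A_i$, such that
\begin{enumerate}
\item[(i)] $d_M(a_i,v)\le4\Delta(r-j)$ for all $v\in A_i$, and
\item[(ii)] $d_{H_j}(a_i',v)>\Delta$ for all $v\in C_j\cup\dots\cup C_{r-1}$.
\end{enumerate}
By the choice of the $a_i$, condition (i) already implies that the $A_i$ are disjoint from each other. For $j=r$, take $A_i=\{a_i\}$ and $a_i'=a_i$.

Suppose that we have the sets for $j+1$. Write $\delta(v)=d_{H_j}(z_j,v)$, and let $\ell\le\delta<\ell+\Delta$ describe the annulus containing $H_{j+1}$. By (i), we have $\delta(a_i')>R-4r\Delta\ge4\Delta$, so $\ell>3\Delta$. For each $i$, take a descent in $H_j$ from $a_i'$ to $z_j$. Its initial part, on which $\delta\ge\ell$, is connected and lies in the annulus, so it lies in $H_{j+1}$. This part is within $d_{H_{j+1}}$-distance $\Delta$ of $a_i'$, and by (ii) it avoids $C_{j+1},\dots,C_{r-1}$. The remainder of the descent lies outside $H_{j+1}$, so it avoids these sets too.

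Add to $A_i$ the part of its descent on which $\delta\ge\ell-2\Delta-1$. The new elements are within distance $3\Delta+1\le4\Delta$ of $a_i'$, which gives (i). Let $C_j$ be the union of the remaining parts of the $r$ descents. It is connected through $z_j$, it is adjacent to each $A_i$, and the values of $\delta$ show that it is disjoint from all the other sets. Finally, move $a_i'$ to a vertex of its descent with $\delta=\ell-\Delta-1$. We have $\delta\le\ell-2\Delta-2$ on $C_j$ and $\delta\ge\ell$ on $C_{j+1},\dots,C_{r-1}$, which gives (ii).

For $j=0$, these sets form a $K_{r,r}$ minor. Contracting a perfect matching gives a $K_r$ minor, a contradiction.
\end{proof}

Lemma~\ref{lem:ball} supplies a heavy ball even after many chains have been discarded. We use such balls to grow a clique minor.

\begin{prop}\label{prop:weight}
We have $W<170p\log_2r$.
\end{prop}

\begin{proof}
Suppose otherwise. If $F$ is contained in a union of $5\rho r^2\le805r^4$ chains, then (a) and Lemma~\ref{lem:union} give
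\[
w(D[F])\le p(13+4\log_2r)\le W/10.
\]
Thus Lemma~\ref{lem:ball} applies to the upset $X\setminus D[F]$ for every such $F$.

A \emph{configuration} consists of disjoint, connected, pairwise adjacent sets $S_1,\dots,S_k$, with $k\ge0$, together with a component $H$ of $G-(S_1\cup\dots\cup S_k)$, such that
\begin{enumerate}
\item[(i)] $w(B_H(z,\rho))>W/2$ for some $z\in H$, and
\item[(ii)] for each $i$, there are a set $H_i\supseteq H\cup S_i$ and an element $z_i$ such that $S_i$ is a union of at most $r$ descents to $z_i$ in $H_i$, and $w(B_{H_i}(z_i,\rho))>W/2$.
\end{enumerate}
Lemma~\ref{lem:ball} with $M=X$ gives a configuration with $k=0$. Choose a configuration with $|H|$ minimum. We may discard every $S_i$ that is not adjacent to $H$. Then $S_1,\dots,S_k,H$ form a $K_{k+1}$ minor, so $k+1<r$.

Let $z$ be as in (i), and set $B=B_H(z,\rho)$, $H_{k+1}=H$ and $z_{k+1}=z$. For each $i\le k$, take a descent in $H$ from a neighbor of $S_i$ to $z$. Let $S_{k+1}$ be the union of these descents and $\{z\}$. The sets $S_1,\dots,S_{k+1}$ are disjoint, connected and pairwise adjacent. For each $i\le k+1$, the balls $B$ and $B_{H_i}(z_i,\rho)$ intersect, because both have weight more than $W/2$. As $H\subseteq H_i$, we obtain
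\begin{equation}\label{eq:near}
d_{H_i}(z_i,x)\le3\rho\qquad\text{for all $x\in B$ and $i\le k+1$.}
\end{equation}

Now let
\[
F=\bigcup_{i\le k+1}\{v\in S_i : d_{H_i}(z_i,v)\le5\rho\},\qquad M=X\setminus D[F].
\]
Each of the at most $r^2$ descents contributes at most $5\rho$ chains to $F$. So there is a ball $B'=B_M(z',\rho)$ of weight more than $W/2$. Choose $x\in B\cap B'$.

We claim that $B'\subseteq H\setminus S_{k+1}$. If not, there is a walk in $M$ that starts at $x$, consists of at most $2\rho$ monotone paths, and contains a vertex outside $H\setminus S_{k+1}$. Let $v$ be the first such vertex. Then $v\in S_i$ for some $i\le k+1$, and the walk up to $v$ lies in $H\cup S_i\subseteq H_i$. By \eqref{eq:near}, we have $d_{H_i}(z_i,v)\le5\rho$. Thus $v\in F$, contradicting $v\in M$.

Every descent in $M$ from an element of $B'$ to $z'$ stays in $B'$. Hence $B'$ lies in one component $H'$ of $H\setminus S_{k+1}$, and $B'\subseteq B_{H'}(z',\rho)$. It follows that $S_1,\dots,S_{k+1}$ and $H'$ form a configuration. Since $|H'|<|H|$, this is a contradiction.
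\end{proof}

\begin{thm}\label{thm:minor}
Let $\mbf{P}$ be a poset that is not a chain, and suppose that its cover graph has no $K_r$ minor, where $r\ge2$. Then
\[
\beta(\mbf{P})\ge\frac{1}{340\log_2r}\qquad\text{and}\qquad RR(\mbf{P})\ge\frac{10^{-6}}{\log_2r}.
\]
\end{thm}

\begin{proof}
Let $\mbf{Q}$ be a subposet with $m\ge2$ elements, and let $p=\pp(\mbf{Q})$. No element of $\mbf{Q}$ has both $p+1$ elements of $\mbf{Q}$ below it and $p+1$ above it. By duality, we may assume that at least $m/2$ elements of $\mbf{Q}$ have at most $p$ elements of $\mbf{Q}$ below them. Mark these elements, and replace $\mbf{P}$ by the downset they generate. Its cover graph is an induced subgraph of the original one, and (a) and (b) hold. Proposition~\ref{prop:weight} gives $m/2<170p\log_2r$, which proves the first inequality. The second follows from Theorem~\ref{thm:main}.
\end{proof}

Both bounds have the right order. For every sufficiently large multiple $k$ of $3$, Brightwell and Keller~\cite{brightwell-keller} give a poset with $n=k\lfloor\log_{10}k\rfloor$ elements and reversal ratio at most $27/\log n$. For large $r$, we can choose $k$ so that $r/2\le n<r$, and then the cover graph has no $K_r$ minor. For the same reason, the infimum of the reversal ratio over posets whose cover graphs have treewidth at most $r$ has order $1/\log r$.

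Excluding a topological minor does not suffice. In fact, we have the following dichotomy.

\begin{cor}
Let $\mc{G}$ be a class of graphs closed under taking topological minors. The reversal ratio is bounded away from zero on posets with cover graphs in $\mc{G}$ if and only if some complete graph is not a minor of any member of $\mc{G}$.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{thm:minor}. For the other, suppose that every complete graph is a minor of a member of $\mc{G}$. A minor of maximum degree at most $3$ is also a topological minor, so $\mc{G}$ contains every graph of maximum degree at most $3$.

Let $\mbf{Q}$ be any $m$-element poset that is not a chain, and let $N>2m$. For each element $x$, take an $N$-vertex path $C_x$, directed upward. Whenever $x<y$ in $\mbf{Q}$, add an edge from one of the top $m$ vertices of $C_x$ to one of the bottom $m$ vertices of $C_y$, using no vertex twice. Reachability defines a poset $\mbf{P}_N$ whose cover graph has maximum degree at most $3$.

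Call the middle $N-2m$ vertices of each path \emph{central}. Central vertices of different paths compare as the corresponding elements of $\mbf{Q}$ do, so $\inc(\mbf{P}_N)\ge(N-2m)^2\inc(\mbf{Q})$. By choosing a random central vertex from each path, we see that two linear extensions of $\mbf{P}_N$ reverse at most $(N-2m)^2\led(\mbf{Q})$ pairs of central vertices. There are only $O(N)$ other pairs. Hence $\limsup_{N\to\infty}RR(\mbf{P}_N)\le RR(\mbf{Q})$, and the right side can be arbitrarily small.
\end{proof}

\section{Posets in other hereditary classes}\label{sec:other}

A class of graphs has the \emph{strong Erd\H{o}s--Hajnal property} if, for some $\varepsilon>0$, every member with $n\ge2$ vertices has two disjoint sets of at least $\varepsilon n$ vertices with either all or none of the edges between them.

Suppose that $A$ and $B$ have size $s$ and are completely joined in a comparability graph. Cut a linear extension as soon as $\lceil s/2\rceil$ elements of one of them, say $A$, have appeared. These elements are below all the later elements of $B$, so there is a pure pair of size at least $s/2$. Theorem~\ref{thm:main} therefore has the following qualitative form.

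\begin{cor}\label{cor:seh}
The reversal ratio is bounded away from zero on a hereditary class of posets if and only if their comparability graphs have the strong Erd\H{o}s--Hajnal property.
\end{cor}

This makes results from graph theory available. Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir~\cite{apprs} proved that the graphs defined on finite point sets by a fixed symmetric semi-algebraic relation have the strong Erd\H{o}s--Hajnal property. Consequently, the reversal ratio is bounded away from zero on the finite subposets of any fixed semi-algebraic partial order on $\mathbb{R}^d$. Examples include the causal order on Minkowski space of a fixed dimension, and the containment order on discs in the plane. The latter contains every standard example, so its finite subposets have unbounded dimension.

We next ask which subposets a small reversal ratio forces.

\begin{cor}\label{cor:forest}
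Let $\mbf{T}$ be a poset of height at most $2$ whose cover graph is a forest. There is a constant $c>0$ such that every poset with reversal ratio less than $c$ contains $\mbf{T}$.
\end{cor}

\begin{proof}
Chudnovsky, Scott, Seymour and Spirkl~\cite{csss} proved that, for every forest $F$, the graphs containing neither $F$ nor its complement as an induced subgraph have the strong Erd\H{o}s--Hajnal property.

Take the disjoint union of $\mbf{T}$ and its dual. Join its components using new minimal elements, to obtain a poset of height at most $2$ whose comparability graph is a tree $F_1$. The only transitive orientations of $F_1$ are this one and its reverse. Hence the comparability graph of a poset not containing $\mbf{T}$ has no induced $F_1$.

Let $F_2$ be obtained from $K_{1,3}$ by subdividing each edge once. No incomparability graph has an induced $F_2$. Indeed, the leaf that comes between the other two in a linear extension would be comparable to every vertex of the path joining them. Two consecutive vertices of that path would lie on opposite sides of this leaf, and would therefore be comparable.

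Now take $F$ to be the disjoint union of $F_1$ and $F_2$, and apply Corollary~\ref{cor:seh}.
\end{proof}

Conversely, only tree-like posets can be forced. The construction is a stack of expanders as in~\cite{brightwell-keller,fox}, with the short cycles removed.

\begin{prop}\label{prop:local}
For every $s$, there are posets of arbitrarily small reversal ratio in which every subposet with at most $s$ elements is a subposet of a poset whose cover graph is a forest.
\end{prop}

\begin{proof}
Fix $K\ge3$, and let $N$ be large. Take $K$ layers of $N$ vertices. Join each pair of vertices in consecutive layers independently with probability $2K^2/N$, directing edges upward. With probability at least $1-K4^Ne^{-2N}$, any two sets of at least $N/K$ vertices in consecutive layers are joined by an edge. The expected number of cycles of length at most $s^2K$, ignoring directions, is $O(1)$. The expected number of directed paths is $O(N)$. We can therefore fix an outcome with the joining property, at most $\log N$ such cycles, and at most $N\log N$ directed paths. Delete a vertex from each of these cycles, and let $\mbf{P}$ be the reachability order on what remains.

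By induction on the layers, if a set has at least $N/K$ elements in one layer, then its upset misses fewer than $N/K$ elements of each higher layer. A set with more than $2N$ elements has at least $N/K$ elements in each of two layers. So there is no pure pair $A\,\|\,B$ of size more than $2N$. There are too few comparable pairs for a pure pair $A<B$ of this size. Hence $\beta(\mbf{P})\le3/K$, and by Theorem~\ref{thm:main} some subposet has reversal ratio at most $384/K$.

Given at most $s$ elements of $\mbf{P}$, choose a directed path for each comparable pair among them. Together with the given elements, these paths form a graph with fewer than $s^2K$ edges, which must be a forest. Its reachability order agrees with $\mbf{P}$ on the given elements.
\end{proof}

Posets whose cover graphs are forests have dimension at most $3$, by a theorem of Trotter and Moore~\cite{trotter-moore}. Thus, although a small reversal ratio forces large dimension, it forces no particular subposet of dimension greater than $3$.

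\section{Posets of fixed width}\label{sec:width}

We finish with a class for which the infimum can be found exactly. As in~\cite{brightwell-keller}, let $WRR(w)$ be the infimum of $RR(\mbf{P})$ over posets with $\width(\mbf{P})\le w$. The conjecture made there is that $WRR(3)=3/4$.

For integers $n>k\ge1$, let $\mbf{V}_{n,k}$ be the poset on $\{1,2,3\}\times\{1,\dots,n\}$ in which
\[
(c,i)<(c',j)\quad\text{if and only if}\quad j>i+k,\ \text{ or }\ c=c'\text{ and }j>i.
\]
We call $i$ the \emph{level} of $(c,i)$. The poset is a union of three chains, and elements of different chains are incomparable exactly when their levels differ by at most $k$. So it has width $3$, and
\[
\inc(\mbf{V}_{n,k})=(6k+3)n-3k(k+1).
\]
An \emph{inversion} of a linear extension is a pair of elements in which the one with higher level comes first.

\begin{lem}\label{lem:inversions}
Every linear extension of $\mbf{V}_{n,k}$ has at most $2kn-k(k+1)/2$ inversions.
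\end{lem}

\begin{proof}
Fix a linear extension $L$, and name the three elements of level $i$ so that $f_i<_Lg_i<_Lh_i$. Each element of level $i+1$ comes after the element of level $i$ in its own chain. It follows that each of the sequences $(f_i)$, $(g_i)$ and $(h_i)$ is increasing in $L$. Thus every inversion has one of the forms
\[
f_i<_Lh_j,\qquad f_i<_Lg_j,\qquad g_i<_Lh_j,
\]
with $i>j$. An inversion of the first form has $i-j\le k$, so there are at most $kn-k(k+1)/2$ of them.

We count the other inversions according to the element $g_m$ that they contain. Suppose that $g_m$ is in $y$ inversions of the second form and $z$ of the third. Since the three sequences are increasing, we have
\[
f_{m+y}<_Lg_m<_Lh_{m-z},
\]
and this also holds when $y$ or $z$ is zero. The levels of the two outer elements differ by $y+z$, so $y+z\le k$. Summing over $m$ gives at most $kn$ further inversions.
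\end{proof}

\begin{thm}\label{thm:width}
$WRR(3)=2/3$.
\end{thm}

\begin{proof}
The lower bound is from~\cite{brightwell-keller}. A poset of width at most $3$ has a realizer consisting of three linear extensions, with repetition allowed. Each incomparable pair is reversed by two of the three pairs of these extensions, so $3\led(\mbf{P})\ge2\inc(\mbf{P})$.

For the upper bound, consider a pair of elements reversed by two linear extensions of $\mbf{V}_{n,k}$. Either it is one of the $3n$ pairs within a level, or it is an inversion of one of the two extensions. By Lemma~\ref{lem:inversions},
\[
RR(\mbf{V}_{n,k})\le\frac{(4k+3)n-k(k+1)}{(6k+3)n-3k(k+1)}.
\]
Letting $n$, and then $k$, tend to infinity gives $WRR(3)\le2/3$.
\end{proof}

The conjectured bound already fails for the $63$-element poset $\mbf{V}_{21,3}$, whose reversal ratio is at most $303/405<3/4$. We do not know the value of $WRR(4)$. There is also a gap between Corollary~\ref{cor:forest} and Proposition~\ref{prop:local}, and by Corollary~\ref{cor:seh}, closing it would give an analogue for posets of the theorem in~\cite{csss}.

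\begin{prob*}
Which posets are contained in every poset of sufficiently small reversal ratio?
\end{prob*}

\end{document}
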